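# Ordered Ramsey numbers of graphs with a forbidden non-crossing matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which forbidden patterns force sparse ordered graphs to have polynomial ordered Ramsey numbers. We prove that every non-crossing matching does, for any fixed number of colours. In particular, ordered graphs of bounded queue number have polynomial ordered Ramsey numbers. This extends both the theorem of Conlon, Fox, Lee and Sudakov on bounded interval chromatic number and the theorem of Balko, Cibulka, Král and Kynčl on bounded bandwidth. We also show that a forbidden matching does not suffice in general.

## 1 Introduction

An *ordered graph* is a graph with a linear order on its vertices. Its *ordered Ramsey number* $R(H)$ is the least $N$ such that every red-blue colouring of the complete graph on $[N]$ contains a monochromatic copy of $H$ with its vertices in the prescribed order.

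These numbers were first studied systematically by Balko, Cibulka, Král and Kynčl [2] and by Conlon, Fox, Lee and Sudakov [5]; see [1] for a survey. Both groups found that sparsity alone does not make them polynomial: an ordered matching on $n$ vertices can have $R(H)\ge n^{\Omega(\log n/\log\log n)}$. The general upper bound for $d$-degenerate graphs is $n^{O(d\log n)}$ [5].

This raises the question of which restrictions on the order make $R(H)$ polynomial. Two are known.

- If $H$ is $d$-degenerate and has interval chromatic number $\chi$, then $R(H)\le n^{O(d\log\chi)}$ [5].
- If $H$ has bounded bandwidth, then $R(H)$ is polynomial. This was asked in [5] and proved in [2], more generally for graphs that can be split recursively by removing short intervals. The exponent was later improved in [7, 6].

### Bounded queue number gives polynomial Ramsey numbers

An ordered graph has *queue number* at most $k$ if it has no $k+1$ pairwise nested edges [9]. This is much weaker than bounded bandwidth. For example, the $m\times m$ grid ordered row by row has queue number at most $2$, while its bandwidth and interval chromatic number are at least $m$.

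Ramsey numbers of the nested matchings themselves are studied in [3]. For the graphs that avoid them, we know of no earlier bound better than $n^{O(\log n)}$, even when $k=2$.

**Theorem** (Informal version of Corollary 10). *An ordered graph with $n$ vertices and queue number $k$ has ordered Ramsey number at most $n^{O(k^2)}$.*

### Every non-crossing matching can be forbidden

Bounded interval chromatic number excludes a matching whose edges lie side by side. Bounded bandwidth and bounded queue number exclude a matching whose edges are nested. Our main result covers every matching without crossing edges.

**Theorem** (Informal version of Corollary 9 and Theorem 11). *Let $P$ be a non-crossing matching with $m$ edges. Every $d$-degenerate $P$-free ordered graph on $n$ vertices has ordered Ramsey number at most $n^{O(dm)}$. The bound remains polynomial for any fixed number of colours.*

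We prove this with a parameter that we call *layer depth*. It is at most $\lceil\log\chi\rceil$, and it is bounded exactly on the classes that exclude a non-crossing matching. For two colours we show that it can replace $\log\chi$ in the bound of [5].

The starting point is the greedy embedding method of Graham, Rödl and Ruciński [8], used for ordered graphs in [5]. Either a sparse graph embeds in red, or there are two large sets with almost only blue edges between them. The new ingredient is Lemma 8. It turns such pairs into a long sequence of large sets in which every two consecutive sets are almost completely blue. The loss in size is polynomial in the length of the sequence, whereas repeated halving loses a quasi-polynomial factor.

### Some matchings cannot be forbidden to the same effect

**Theorem** (Informal version of Theorem 14). *If a connected component of the crossing graph of a matching $P$ has interval chromatic number at least $3$, then $P$-free matchings can have ordered Ramsey number $n^{\Omega(\log n/\log\log n)}$.*

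The two theorems do not classify all patterns. We describe the remaining ones in Section 7.

### Structure of the paper

Section 2 fixes notation and recalls greedy embedding. Section 3 relates layer depth to non-crossing matchings. The upper bounds are proved in Section 4 for two colours and in Section 5 for more colours. Section 6 contains the lower bound, and Section 7 lists open cases.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. Logarithms have base $2$.

### 2.1 Ordered graphs

A *copy* of an ordered graph $H$ in an ordered graph $F$ is an increasing injection $V(H)\to V(F)$ that maps edges to edges. If there is none, $F$ is *$H$-free*.

The number $R(G,H)$ is the least $N$ such that every red-blue colouring of the complete graph on $[N]$ has a red copy of $G$ or a blue copy of $H$. Thus $R(H)=R(H,H)$. We write $R_q(H)$ for the version of $R(H)$ with $q$ colours.

A graph is *$d$-degenerate* if its vertices can be listed so that each has at most $d$ earlier neighbours. This list need not agree with the order of the graph. We always assume $d\ge1$. The *interval chromatic number* is the least number of independent intervals that partition the vertex set.

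For vertex sets $A,B$ we write $A<B$ if every vertex of $A$ precedes every vertex of $B$. For disjoint non-empty $A,B$, let $e_F(A,B)$ be the number of edges of $F$ between them, and let $d_F(A,B)=e_F(A,B)/(|A||B|)$. For reals $w,\delta>0$, a pair $(A,B)$ is *$(w,\delta)$-sparse in $F$* if

$$A<B,\qquad |A|,|B|\ge w,\qquad d_F(A,B)\le\delta .$$

### 2.2 Ordered matchings

A *matching* is an ordered graph in which every vertex has degree $1$. Two edges $ab$ and $a'b'$ *cross* if $a<a'<b<b'$, and are *nested* if $a<a'<b'<b$.

The *crossing graph* of a matching has the edges as its vertices, with two of them adjacent when they cross. Its connected components, viewed as matchings, are the *crossing components*. A matching is *non-crossing* if no two of its edges cross.

### 2.3 Greedy embedding

We need a version of the argument from [8, 5] in which each vertex has its own density parameter. The integers $n$ and $d$ are fixed throughout this subsection.

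**Definition 1.** Let $G$ be a $d$-degenerate ordered graph with at most $n$ vertices. A *frame* for $G$ in an ordered graph $F$ assigns to each $v\in V(G)$ a non-empty set $U_v\subseteq V(F)$ and a number $\eta_v\in(0,1]$. Its *thresholds* are $w_v=\eta_v^d|U_v|/n$. We require that:

1. $U_u<U_v$ whenever $u<v$;
2. for every edge $uv$ of $G$ and all $A\subseteq U_u$, $B\subseteq U_v$ with $|A|\ge w_u$ and $|B|\ge w_v$, we have $d_F(A,B)\ge\max(\eta_u,\eta_v)$.

**Lemma 2.** *If there is a frame for $G$ in $F$, then $F$ contains a copy of $G$.*

*Proof.* We embed the vertices along a list witnessing $d$-degeneracy. For a vertex $v$ not yet embedded, let $C_v$ consist of the vertices of $U_v$ adjacent to the images of all embedded neighbours of $v$. We maintain $|C_v|\ge\eta_v^i|U_v|$, where $i\le d$ is the number of these neighbours. In particular, $|C_v|\ge nw_v$.

Let $u$ be the next vertex and let $v$ be a later neighbour of $u$. By condition 2, fewer than $w_u$ vertices of $C_u$ have fewer than $\eta_v|C_v|$ neighbours in $C_v$. There are at most $n-1$ choices of $v$, so some vertex of $C_u$ is not exceptional for any of them. Mapping $u$ to it preserves the invariant. Condition 1 makes the resulting map increasing. ∎

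**Corollary 3.** *Let $G$ be as in Definition 1, let $F$ be $G$-free, and let $0<\delta<1$. Every $W\subseteq V(F)$ with $|W|\ge n$ contains a $\big(\delta^d|W|/(2n^2),\ \delta\big)$-sparse pair.*

*Proof.* Choose sets $U_v\subseteq W$ of size $\lfloor |W|/n\rfloor\ge|W|/(2n)$ satisfying condition 1, and put $\eta_v=\delta$. By Lemma 2, condition 2 fails for some edge. The two sets witnessing this form the required pair. ∎

## 3 Layer depth of ordered graphs

This section describes the structure of graphs that exclude a non-crossing matching.

**Definition 4.** A *layering* of an ordered graph $H$ is a partition of $V(H)$ into non-empty intervals $V_1<\dots<V_\ell$ such that every edge lies inside one $V_i$ or joins two consecutive ones.

The *layer depth* $\operatorname{ld}(H)$ is $0$ if $H$ has no edges. Otherwise it is the least $k\ge1$ for which $H$ has a layering with $\operatorname{ld}(H[V_i])\le k-1$ for every $i$.

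Restricting layerings shows that layer depth does not increase when passing to a subgraph. Moreover, every partition into two intervals is a layering. Repeated halving therefore gives the following fact:

$$\text{if } V(H)\text{ splits into at most }2^a\text{ intervals, each of layer depth at most }k,\text{ then }\operatorname{ld}(H)\le k+a. \tag{1}$$

In particular, $\operatorname{ld}(H)\le\lceil\log\chi\rceil$, where $\chi$ is the interval chromatic number.

**Theorem 5.** *If $P$ is a non-crossing matching with $m\ge1$ edges, then every $P$-free ordered graph has layer depth at most $3(m-1)$. Conversely, for every $k$ there is a non-crossing matching that is contained in no ordered graph of layer depth at most $k$.*

We use the following non-crossing matchings. Let $T_1$ be a single edge. Let $T_{h+1}$ consist of two copies of $T_h$, one before the other, together with an edge whose ends enclose both.

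The next proof cuts the order into shortest intervals that contain a witness. This is a standard device; see for instance [11, Section 5], where the witnesses are corners of an adjacency matrix.

**Lemma 6.** *Every $T_h$-free ordered graph has layer depth at most $3(h-1)$.*

*Proof.* The case $h=1$ is clear. Assume the statement for $h$, and let $H$ be $T_{h+1}$-free.

Repeatedly remove the shortest initial interval that contains a copy of $T_h$, for as long as there is one. This gives intervals $I_1<\dots<I_p$ and a possibly empty $T_h$-free remainder $I_{p+1}$. For $i\le p$, deleting the last vertex of $I_i$ leaves a $T_h$-free interval.

An edge between $I_i$ and $I_j$ with $j\ge i+3$ would enclose the copies of $T_h$ in $I_{i+1}$ and $I_{i+2}$. It would form a copy of $T_{h+1}$ with them, so no such edge exists. Hence the non-empty sets among $I_1\cup I_2,\ I_3\cup I_4,\dots$ form a layering.

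Each layer splits into at most four $T_h$-free intervals. By induction and (1), it has layer depth at most $3(h-1)+2$. Thus $\operatorname{ld}(H)\le3h$. ∎

*Proof of Theorem 5.* We show by induction on $m$ that $T_m$ contains $P$. This is clear for $m=1$, so let $m\ge2$.

If the first and last vertices of $P$ are matched, then the rest of $P$ embeds in $T_{m-1}$. Otherwise $P$ is the concatenation of two smaller non-crossing matchings, and each embeds in $T_{m-1}$. In both cases $P$ embeds in $T_m$. So a $P$-free graph is $T_m$-free, and Lemma 6 applies.

For the converse, the outer edge of $T_{h+1}$ forces every layering to have at most two layers. One of the two copies of $T_h$ therefore lies inside a layer. By induction, $\operatorname{ld}(T_h)\ge h$, so $T_{k+1}$ is the required matching. ∎

## 4 Ramsey numbers in two colours

Our two-colour bound is off-diagonal. One graph is sparse but arbitrarily ordered. The other has bounded layer depth and may be dense.

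**Theorem 7.** *Let $G$ and $H$ be ordered graphs with at most $n$ vertices, where $n\ge2$. If $G$ is $d$-degenerate and $\operatorname{ld}(H)\le k$, then*
$$R(G,H)\le n^{(10d+11)k+1}.$$

### 4.1 Chains of sparse pairs

The next lemma is the main tool of the paper. Its first half applies to sets the peeling argument behind the Erdős–Szekeres theorem on monotone paths. Its second half walks back through the peeled sets without accumulating losses in size or density.

**Lemma 8.** *Let $F$ be an ordered graph on a non-empty set $W$, let $\ell\ge1$ be an integer, and let $w,\delta>0$. Suppose that every subset of $W$ of size at least $|W|/\ell$ contains a $(w,\delta)$-sparse pair. Then there are subsets $X_1<\dots<X_\ell$ of $W$ such that*
$$|X_i|\ge \frac{w^2}{4|W|}\quad(i\le\ell),\qquad d_F(X_i,X_{i+1})\le4\delta\quad(i<\ell).$$

*Proof.* Call a pair $A<B$ *clean* if $|A|\ge w$, $|B|\ge w/2$, and every vertex of $B$ has at most $2\delta|A|$ neighbours in $A$. By Markov's inequality, every $(w,\delta)$-sparse pair becomes clean after deleting at most half of its second set. Note also that the hypothesis implies $w\le|W|$.

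*Forward pass.* We define sets $W_1\supseteq\dots\supseteq W_\ell$ and a partition $\mathcal B_i$ of each $W_i$. Put $W_1=W$ and $\mathcal B_1=\{W\}$.

Given $W_i$, choose a maximal family of clean pairs $(A,B)$ inside $W_i$ whose second sets are pairwise disjoint. The first sets may overlap arbitrarily. Let $\mathcal B_{i+1}$ be the family of second sets, and let $W_{i+1}$ be their union.

By maximality, $W_i\setminus W_{i+1}$ contains no $(w,\delta)$-sparse pair, so it has fewer than $|W|/\ell$ elements. Hence $W_\ell$ is non-empty. Every part of every $\mathcal B_i$ has size at least $w/2$, so $|\mathcal B_i|\le2|W|/w$.

*Backward pass.* Let $X_\ell$ be any part of $\mathcal B_\ell$. Its size is at least $w/2\ge w^2/(4|W|)$.

Suppose that $i<\ell$ and that $X_{i+1}$ is a non-empty subset of a part $B\in\mathcal B_{i+1}$. Let $(A,B)$ be the chosen clean pair with second set $B$. Then $A\subseteq W_i$ and $A<X_{i+1}$. The degree condition holds for each individual vertex of $B$, so
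$$e_F(A,X_{i+1})\le2\delta|A||X_{i+1}|. \tag{2}$$

The partition $\mathcal B_i$ cuts $A$ into at most $2|W|/w$ pieces. The pieces of size less than $w^2/(4|W|)$ have total size at most $w/2\le|A|/2$. The other pieces therefore cover at least half of $A$. By (2), one of them has density at most $4\delta$ to $X_{i+1}$.

Take this piece as $X_i$. It lies in a part of $\mathcal B_i$, so the construction continues down to $X_1$. ∎

### 4.2 Proof of Theorem 7

If $H$ has no edges, then $R(G,H)\le n$. By induction on $k$, it suffices to prove the following for every layering $V_1<\dots<V_\ell$ of $H$:
$$R(G,H)\le n^{10d+11}R',\qquad\text{where }R'=\max_iR(G,H[V_i]). \tag{3}$$

Put $N=n^{10d+11}R'$ and $\delta=1/(8n^2)$. Consider a colouring of the complete graph on $[N]$ whose red graph $F$ is $G$-free.

Since $\ell\le n$, every set of at least $N/\ell$ vertices has size at least $N/n\ge n$. By Corollary 3, it contains a $(w,\delta)$-sparse pair with $w=\delta^dN/(2n^3)$. Lemma 8 gives sets $X_1<\dots<X_\ell$ with red density at most $4\delta$ between consecutive sets. Using $16\le n^4$ and $8n^2\le n^5$, we get
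$$|X_i|\ge\frac{N}{16n^6(8n^2)^{2d}}\ge\frac{N}{n^{10d+10}}\ge2R'.$$

There is no red $G$, so any $R'$ vertices contain a blue copy of $H[V_i]$. We can thus remove vertex-disjoint blue copies of $H[V_i]$ from $X_i$ until fewer than $R'\le|X_i|/2$ vertices remain. The number $p_i$ of these copies is at least $|X_i|/(2|V_i|)$.

For each $i$, independently choose one of the $p_i$ copies uniformly at random. A given vertex of $X_i$ belongs to the chosen copy with probability at most $1/p_i$. The expected number of red edges between consecutive chosen copies is therefore at most
$$\sum_{i<\ell}\frac{4\delta|X_i||X_{i+1}|}{p_ip_{i+1}}\le16\delta\sum_{i<\ell}|V_i||V_{i+1}|\le16\delta\cdot\frac{n^2}{4}=\frac12 .$$
The last inequality holds because the sum is at most the product of the total sizes of the odd and the even layers.

For some choice there is no such red edge. Every edge of $H$ lies inside a layer or joins consecutive layers, so the chosen copies together form a blue copy of $H$. This proves (3). ∎

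### 4.3 Consequences

**Corollary 9.** *Let $P$ be a non-crossing matching with $m\ge1$ edges. Every $P$-free $d$-degenerate ordered graph $H$ with $n\ge2$ vertices satisfies $R(H)\le n^{63dm}$.*

*Proof.* Apply Theorem 7 with $G=H$ and $k=3(m-1)$, which is allowed by Theorem 5. ∎

**Corollary 10.** *Every ordered graph $H$ with $n\ge2$ vertices and queue number at most $k\ge1$ satisfies $R(H)\le n^{154k^2}$.*

*Proof.* The graph avoids the matching with $k+1$ nested edges, so $\operatorname{ld}(H)\le3k$ by Theorem 5.

Number the vertices of any $p$-vertex subgraph by $1,\dots,p$ in order. Edges $ij$ with the same sum $i+j$ are pairwise nested. The subgraph therefore has fewer than $2kp$ edges, and $H$ is $4k$-degenerate. Theorem 7 gives the exponent $3k(40k+11)+1\le154k^2$. ∎

Corollary 10 applies in particular to orderings of cutwidth at most $k$, since pairwise nested edges all pass over a common gap.

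As a further example, suppose that $H$ is $d$-degenerate and that its edge lengths meet only $k$ of the ranges $[2^i,2^{i+1})$. Any copy of $T_{k+1}$ contains $k+1$ nested edges, each more than twice as long as the next. Hence $H$ is $T_{k+1}$-free, and Lemma 6 and Theorem 7 give $R(H)\le n^{O(dk)}$.

## 5 Ramsey numbers in more colours

With three or more colours, a pair that is sparse in one colour need not be almost complete in another. We therefore build frames instead of copies.

**Theorem 11.** *For all $q,d,k$ there is a constant $C$ such that every $d$-degenerate ordered graph $H$ with $n\ge2$ vertices and $\operatorname{ld}(H)\le k$ satisfies $R_q(H)\le n^C$.*

By Theorem 5, this covers degenerate graphs that exclude a fixed non-crossing matching. In particular, it covers graphs of bounded queue number.

### 5.1 Chains of dense pairs

A pair $(X,Y)$ is *$(\sigma,\eta)$-dense in colour $c$* if that colour has density at least $\eta$ between any $A\subseteq X$ and $B\subseteq Y$ with $|A|\ge\sigma|X|$ and $|B|\ge\sigma|Y|$.

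**Lemma 12.** *For all positive integers $q,a$ there is a positive integer $b$ with the following property. Let $n\ge1$, $0<\varepsilon\le1/(8n)$ and $N\ge\varepsilon^{-b}$. For every $q$-colouring of the complete graph on $[N]$ there are a colour $c$, a number $\eta\in[\varepsilon^b,\varepsilon]$, and sets $X_1<\dots<X_n$ of size at least $\varepsilon^bN$ such that every $(X_i,X_{i+1})$ is $(\eta^a,\eta)$-dense in colour $c$.*

*Proof.* Define
$$\eta_q=\varepsilon,\qquad\eta_j=\eta_{j+1}^{2a+2},\qquad\rho_0=\varepsilon^q,\qquad\rho_{j+1}=\varepsilon\,\eta_{j+1}^a\rho_j^2\qquad(0\le j<q).$$
All these numbers are powers of $\varepsilon$, with exponents depending only on $q$ and $a$. Let $b$ be the largest exponent. Then $b\ge q$.

Let $F_j$ be the graph of edges with colours in $[j]$, so that $F_0$ has no edges. A *$j$-pair* is a $(\rho_jN,2\eta_j)$-sparse pair in $F_j$. There is no $q$-pair, because $F_q$ is complete and $2\varepsilon<1$.

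Start with $W=[N]$ and $j=q-1$. While some subset of $W$ of size at least $|W|/n$ contains no $j$-pair, replace $W$ by that subset and decrease $j$ by one. Throughout this process, $W$ contains no $(j+1)$-pair and $|W|\ge N/n^{q-1-j}$.

The process stops at $j=0$ at the latest. Indeed, a set of size at least $N/n^q\ge8$ splits into two consecutive parts of size at least $N/(4n^q)\ge\rho_0N$, and these form a $0$-pair.

When it stops, Lemma 8 applies to $F_j$ on $W$ with $\ell=n$. It gives subsets $X_1<\dots<X_n$ of $W$ with
$$|X_i|\ge\rho_j^2N/4\ge\varepsilon\rho_j^2N\ge\rho_{j+1}N\ge\varepsilon^bN,\qquad d_{F_j}(X_i,X_{i+1})\le8\eta_j .$$

Put $c=j+1$ and $\eta=\eta_{j+1}$. Let $A\subseteq X_i$ and $B\subseteq X_{i+1}$ have relative size at least $\eta^a$. Then $|A|,|B|\ge\rho_{j+1}N$, and
$$d_{F_j}(A,B)\le8\eta_j\eta^{-2a}=8\eta^2\le\eta .$$
Since $(A,B)$ is not a $(j+1)$-pair, we have $d_{F_{j+1}}(A,B)>2\eta$. Colour $c$ therefore has density greater than $\eta$ between $A$ and $B$. ∎

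### 5.2 Proof of Theorem 11

We prove a statement suited to induction. Frames and their thresholds are always taken with respect to the same $n$ and $d$.

**Proposition 13.** *Fix $q$ and $d$. For every $K\ge0$ there is an integer $C_K\ge d+2$ with the following property.*

*Let $H_1,\dots,H_q$ be $d$-degenerate ordered graphs with at most $n$ vertices each and $\sum_c\operatorname{ld}(H_c)\le K$. Let $0<\varepsilon\le1/(8n)$ and $N\ge\varepsilon^{-C_K}$. Then every $q$-colouring of the complete graph on $[N]$ has, for some $c$, a frame for $H_c$ in colour $c$ such that*
$$\eta_v\le\varepsilon\quad\text{and}\quad w_v\ge\varepsilon^{C_K}N\qquad\text{for all }v\in V(H_c).$$

*Proof.* Suppose first that some $H_c$ has no edges. Choose sets $U_v$ of size $\lfloor N/n\rfloor$ in the correct order, and put $\eta_v=\varepsilon$. This is a frame, with $w_v\ge\varepsilon^dN/(2n^2)\ge\varepsilon^{d+2}N$. In particular, we can take $C_0=d+2$.

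Now let $K\ge1$, and assume that every $H_c$ has an edge. Put $a=C_{K-1}$, take $b$ from Lemma 12, and set $C_K=ab+b$. Lemma 12 gives $c$, $\eta$ and $X_1<\dots<X_n$, where
$$|X_i|\ge\varepsilon^bN\ge\varepsilon^{-ab}\ge\eta^{-a}.$$

Choose a layering $V_1<\dots<V_\ell$ of $H_c$ whose layers have smaller layer depth than $H_c$. For each $i\le\ell$, apply the induction hypothesis inside $X_i$, with $\eta$ in place of $\varepsilon$ and $H_c[V_i]$ in place of $H_c$. Each resulting frame satisfies
$$\eta_v\le\eta\le\varepsilon,\qquad w_v\ge\eta^a|X_i|\ge\varepsilon^{C_K}N. \tag{4}$$

If one of these is a frame for $H_{c'}$ in a colour $c'\ne c$, we are done. Otherwise, each $X_i$ contains a frame for $H_c[V_i]$ in colour $c$. We claim that their union is a frame for $H_c$.

Its sets are in the correct order, and condition 2 of Definition 1 holds for edges inside a layer. Let $uv$ be an edge with $u\in V_i$ and $v\in V_{i+1}$, and let $A\subseteq U_u$ and $B\subseteq U_v$ reach the thresholds. By (4), they have relative size at least $\eta^a$ in $X_i$ and $X_{i+1}$. Their density in colour $c$ is thus at least $\eta\ge\max(\eta_u,\eta_v)$, as required. ∎

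To obtain Theorem 11, apply Proposition 13 with $H_1=\dots=H_q=H$, $K=qk$ and $\varepsilon=1/(8n)$. Lemma 2 then gives $R_q(H)\le(8n)^{C_K}\le n^{4C_K}$. ∎

## 6 Patterns that allow superpolynomial growth

The following construction is a bipartite version of the recursive construction in [2]. Replacing cliques by bicliques gives us control over the crossing components.

**Theorem 14.** *For infinitely many $n$ there is a matching $M$ with at most $n$ vertices such that every crossing component of $M$ has interval chromatic number $2$ and*
$$R(M)\ge n^{\log n/(64\log\log n)}.$$
*In particular, $M$ avoids every matching that has a crossing component of interval chromatic number at least $3$.*

An example of such a pattern is the matching on $[6]$ with edges $13$, $25$ and $46$.

*Proof.* Let $r\ge2$ be even, and put $s=2^{r/2}$ and $t=rs$. In a uniformly random red-blue colouring of the complete graph on $[s]$, the expected number of monochromatic copies of $K_{r,r}$ is at most
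$$(s^r/r!)^2\,2^{1-r^2}=2/(r!)^2<1.$$
Fix a colouring with no such copy.

Order $[s]^j$ lexicographically. Colour each pair by the colour of its entries in the first coordinate where they differ. Call this colouring $\gamma_j$. For $j\ge1$, its *blocks* are the $s$ intervals on which the first coordinate is constant. Each block is coloured as $\gamma_{j-1}$.

Let $B$ be a matching whose vertices form intervals
$$L_1<\dots<L_t<L'_1<\dots<L'_t,$$
called *groups*, each of size $t$, with exactly one edge between each $L_x$ and each $L'_y$. Combine the groups into $2r$ consecutive *pieces* of $s$ groups each.

Let $M_0$ be a single edge. Obtain $M_j$ from $B$ by inserting a copy of $M_{j-1}$ between every two consecutive pieces. By induction, $M_j$ has at most $2t^2(2r)^j$ vertices.

An inserted copy crosses neither an edge of $B$ nor another inserted copy. Thus every crossing component of $M_j$ is a single edge or lies in a copy of $B$, and it has interval chromatic number $2$.

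We claim that $\gamma_j$ has no monochromatic copy of $M_j$. This is clear for $j=0$. Suppose that $j\ge1$ and that such a copy exists.

By induction, none of the inserted copies of $M_{j-1}$ lies in a single block. Different pieces therefore meet disjoint sets of blocks. Each piece has $s$ groups, and there are only $s-1$ boundaries between blocks. Hence each piece has a group that lies in a single block.

Choose one such group in each piece. The chosen groups lie in $2r$ distinct blocks, and the edges of $B$ between them give a monochromatic $K_{r,r}$ in the colouring of $[s]$. This contradiction proves the claim, so $R(M_j)>s^j$.

Finally, put $n=2^{4r}$ and $j=\lfloor r/\log(2r)\rfloor$. Then $M_j$ has at most $2r^22^{2r}\le n$ vertices. Also $s^j=n^{j/8}$ and $j\ge\log n/(8\log\log n)$, which gives the stated bound.

The last assertion holds because a copy of a matching sends each of its crossing components into a single crossing component. ∎

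By (1), we have $\operatorname{ld}(M_j)\le1+j\lceil\log(4r)\rceil$. The linear dependence on $k$ in the exponent of Theorem 7 is therefore optimal up to a factor $O(\log\log n)$, even for matchings.

## 7 Conclusions

Let $P$ be an ordered graph without isolated vertices. We asked when $P$-free graphs of bounded degeneracy have polynomial ordered Ramsey numbers.

- They do if $P$ is a non-crossing matching.
- They do not if $P$ has a vertex of degree at least $2$, since then all matchings are $P$-free.
- They do not if $P$ is a matching with a crossing component of interval chromatic number at least $3$.

We have not settled the remaining patterns. These are the matchings that have a crossing and whose crossing components all have interval chromatic number $2$. The smallest is a pair of crossing edges, which defines the non-crossing graphs asked about in [2]. When $P$ itself has interval chromatic number $2$, the Marcus–Tardos theorem [10] applies, and the $P$-free graphs are sparse and have bounded twin-width [4].

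Layer depth cannot handle these classes, because they contain every $T_h$. We expect that their ordered Ramsey numbers are polynomial as well.

It would also be interesting to know whether the exponent in Corollary 10 can be made independent of $k$, at the cost of a multiplicative constant. For bandwidth this was proved in [6].

## References

1. M. Balko. A survey on ordered Ramsey numbers. arXiv:2502.02155, 2025.
2. M. Balko, J. Cibulka, K. Král, J. Kynčl. Ramsey numbers of ordered graphs. *Electron. J. Combin.* 27(1), 2020. arXiv:1310.7208.
3. M. Balko, M. Poljak. On off-diagonal ordered Ramsey numbers of nested matchings. arXiv:2201.07637, 2022.
4. É. Bonnet, C. Geniet, E. J. Kim, S. Thomassé, R. Watrigant. Twin-width II: small classes. *SODA*, 2021. arXiv:2006.09877.
5. D. Conlon, J. Fox, C. Lee, B. Sudakov. Ordered Ramsey numbers. *J. Combin. Theory Ser. B* 122:353–383, 2017.
6. A. Girão, B. Janzer, O. Janzer. Ordered Ramsey numbers of powers of paths. Preprint, 2024.
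7. L. Gishboliner, Z. Jin, B. Sudakov. Ramsey problems for monotone paths in graphs and hypergraphs. *Combinatorica* 44, 2024.
8. R. L. Graham, V. Rödl, A. Ruciński. On graphs with linear Ramsey numbers. *J. Graph Theory* 35:176–192, 2000.
9. L. S. Heath, A. L. Rosenberg. Laying out graphs using queues. *SIAM J. Comput.* 21:927–958, 1992.
10. A. Marcus, G. Tardos. Excluded permutation matrices and the Stanley–Wilf conjecture. *J. Combin. Theory Ser. A* 107:153–160, 2004.
11. W. Przybyszewski. Distal combinatorial tools for graphs of bounded twin-width. *LICS*, 2023. arXiv:2202.04006.
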